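\documentclass{article}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Random Projection Trees Are Universal Quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\RPM}{{\sc RPTree-Max}}
\newcommand{\RPm}{{\sc RPTree-Mean}}
\newcommand{\RPd}{{\sc RPTree-Median}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fct}[lem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
Random projection trees are known to adapt to particular notions of intrinsic dimension. We show that they compete with the best possible partition of \emph{every} data set. Consider the tree that splits each cell at the median of a random projection. For any data set of diameter $\Delta$, any $k$ and any $\eta>0$, its expected quantization error at level $\ell$ is $O_\eta(\OPT_k+k2^{-(1-\eta)\ell}\Delta^2)$, where $\OPT_k$ is the optimal $k$-means cost. After $O(\epsilon^{-1}\log k+\epsilon^{-5}\log s)$ levels the expected error is at most $(1+\epsilon)\OPT_k+\Delta^2/s^2$. Lower bounds show that the slack $\eta$, the additive term and the term $\epsilon^{-1}\log k$ are all needed. The proofs rest on a packing lemma that holds for arbitrary split points. As consequences, the tree comes arbitrarily close to the optimal quantization exponent $2/d$ on noisy data of dimension $d\ge3$, and \RPm\ needs no assumption on the covariance of the data.
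\end{abstract}

\section{Introduction}
\label{intro}
A space partitioning tree is useful to the extent that its cells become small quickly. In $\R^D$, a $k$-d tree may need $D$ levels to halve the size of its cells, even on very simple data. Dasgupta and Freund \cite{rptree} showed that splitting along random directions replaces $D$ by an intrinsic dimension $d$ of the data.

They gave two structures, each tied to its own notion of dimension. \RPM\ perturbs the split point at random, and halves the radius of its cells in $O(d\log d)$ levels when the data has doubling dimension $d$. \RPm\ mixes median splits with splits by distance from the mean. With $N$ cells it has quantization error $N^{-1/O(d)}$ when the data has local covariance dimension $d$ \cite{vq}. Dhesi and Kar \cite{revisited} proved that \RPM\ reduces cell size by a factor $s$ in $O(d\log s\log sd)$ levels, gave a packing lemma for it, and showed that \RPm\ adapts to manifold dimension. They also observed that \RPM\ can have depth linear in the number of points, and asked for guarantees that survive in a tree of small depth. Related work covers regression \cite{reg}, other splitting rules \cite{which,vempala} and nearest neighbor search \cite{sinha}.

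Assumptions on dimension are fragile. A little noise can destroy the doubling dimension, and the apparent dimension of data varies with location and scale \cite{which}. Behind all these results lies a question that mentions no dimension. \emph{If the data is summarized well by some $k$ cells, of any shape, does the tree find a comparable summary at a comparable cost?}

The closest results known to us concern other procedures. A random projection to $O(\epsilon^{-2}\log(k/\epsilon))$ dimensions preserves $k$-means costs \cite{mmr}, but the clustering must still be found. In compressed sensing, Jalal et al.\ \cite{jalal} showed that if $k$ small balls cover most of a prior, then posterior sampling recovers most signals from $O(\log k)$ real-valued Gaussian measurements. Ma, Wu and Liu \cite{onebit} study the same approach for one-bit measurements of unit vectors. A tree has no separate decoding step. It reads one bit per level, and a constant factor lost in the number of levels is a polynomial loss in the number of cells.

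\subsection{Contributions}
We answer the question for the plainest random projection tree, which we call \RPd. It always splits at the median of a random projection, so it has depth $\lceil\log n\rceil$ on $n$ points and no parameters. Let $Q_\ell$ be its mean squared quantization error at level $\ell$, let $\OPT_k$ be the least error of any quantizer with $k$ codewords, and let $\Delta$ be the diameter of the data. The following guarantees hold for all data sets and all $k$.
\begin{enumerate}
\item \textbf{Packing Guarantee} (Theorem~\ref{packing-thm}). Among points lying near $k$ centers, any well separated pair is confined, with high probability, to one family of about $k2^{\eta\ell}$ nodes in the first $\ell$ levels. This holds however the split points are chosen.
\item \textbf{Nearly Optimal Depth} (Theorem~\ref{oracle}). For $0<\eta<1$,
\[
\ell\ge\frac{\log k+2\log s}{1-\eta}\quad\Longrightarrow\quad \E Q_\ell=O_\eta\left(\OPT_k+\frac{\Delta^2}{s^2}\right).
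\]
A binary tree needs $\log k$ levels just to have $k$ cells.
\item \textbf{Nearly Optimal Error} (Theorem~\ref{sharp}). For an absolute constant $c$,
\[
\ell\ge c\left(\frac{\log k}{\epsilon}+\frac{\log s}{\epsilon^5}\right)\quad\Longrightarrow\quad \E Q_\ell\le(1+\epsilon)\OPT_k+\frac{\Delta^2}{s^2}.
\]
\end{enumerate}
Thus any structure that makes $\OPT_k$ small is exploited automatically, be it a manifold, sparsity or a set of clusters. On data near a set of covering dimension $d\ge3$, the error with $N$ cells is $O(N^{-2(1-\eta)/d})$ plus a multiple of the noise, where the exponent $2/d$ is the best possible for any quantizer. We also obtain an assumption-free guarantee for \RPm. The earlier bounds on cell size cited above use perturbed splits or splits by distance to deal with outliers. Our results show that neither is needed to control the mean squared error.

\subsection{Organization of the paper}
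Section~\ref{structure} describes \RPd. Section~\ref{packing} proves the packing lemma. Section~\ref{size} derives the second guarantee and its consequences, Section~\ref{eps} proves the third, and Section~\ref{lower} gives lower bounds.

Results taken from elsewhere are labeled \emph{Facts}. We also use textbook properties of martingales and of mutual information \cite{cover}. Throughout, $g$ is a standard Gaussian vector in $\R^D$, $\log$ has base $2$, and $c_1,c_2,\dots$ are absolute constants. We write $a\lesssim b$ when $a$ is at most an absolute constant times $b$.

\section{The \RPd\ structure}
\label{structure}
The data set $S$ is a list of $n$ points in $\R^D$, with repetitions allowed, of diameter $\Delta>0$. A cell $C$ is a sublist. Its mass is $\mu(C)=|C|/n$, and $\Var(C)$ is the mean squared distance of its points from their mean.

To split a cell $C$, \RPd\ draws $g$ independently of the earlier levels and sorts the points of $C$ by $g\cdot x$, breaking ties by index. The first $\lceil|C|/2\rceil$ points go to the left child and the rest to the right. We write $\tau_C(g)$ for the largest projection sent left, or $0$ if $C$ is empty. Cells of the same level may share a direction. Building $\ell$ levels takes time $O(nD\ell)$.

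\begin{defn}
The quantization error at level $\ell$ is $Q_\ell=\sum_C\mu(C)\Var(C)$, summed over the cells of that level. The optimal $k$-means cost is $\OPT_k=\min_{|Z|\le k}\frac1n\sum_{x\in S}\dist(x,Z)^2$.
\end{defn}

The error $Q_\ell$ does not increase with $\ell$, and it vanishes once $2^\ell\ge n$. Cells at level $t$ have $\lfloor n/2^t\rfloor$ or $\lceil n/2^t\rceil$ points, so
\begin{equation}
\label{balance}
\mu(C)\ge2^{-t-1}\ \text{ if }C\ne\emptyset,\qquad \mu(C)\le2^{1-t}\ \text{ if }|C|\ge2\text{ or }2^t\le n.
\end{equation}
We will always let $X$ be a uniform point of $S$, independent of the tree, and $C_t$ its cell at level $t$. Let $X'_t$ be a uniform point of $C_t$, drawn afresh. Then $X'_t$ is also uniform on $S$, and
\begin{equation}
\label{pairs}
\E Q_t=\tfrac12\E\|X-X'_t\|^2 .
\end{equation}

The known analysis of median splits proceeds one level at a time. We recall it only for comparison.
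\begin{fct}[\cite{rptree,vq}; see Proposition 2 of \cite{which}]
Suppose $\diam(C)^2\le2c_0\Var(C)$, and the top $d$ eigenvalues of the covariance of $C$ carry a $1-\epsilon$ fraction of its trace, with $\epsilon$ small enough in terms of $c_0$. Then a median split of $C$ reduces its error by an expected fraction $\Omega_{c_0}(1/d)$.
\end{fct}
No bound on the fraction of error removed per level can give our results. If $S$ consists of $k=2^h$ orthonormal vectors, then $Q_t=1-2^t/k$ for $t\le h$. The first split removes about a $1/k$ fraction of the error, and yet $\log k$ levels remove all of it. The analysis of \RPM\ in \cite{rptree,revisited} does not apply either. It needs a small ball to be cut with small probability, whereas a median hyperplane may cut the same ball at every level. We will instead count the nodes that can hold distant points, and compare this count with the $2^\ell$ nodes over which the data is evenly spread.

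\begin{fct}
\label{gauss}
For $w,w'\in\R^D$ and $a>0$:
\begin{enumerate}
\item $\Pr[|g\cdot w|\le a]\le a/\|w\|$ and $\Pr[|g\cdot w|>a\|w\|]\le e^{-a^2/2}$.
\item If $\psi:\R\to\R$ is $L$-Lipschitz, then $|\mathrm{Cov}(\psi(g\cdot w),\psi(g\cdot w'))|\le L^2|w\cdot w'|$.
\end{enumerate}
\end{fct}
The first part is standard. The second follows from the Gaussian covariance identity \cite{houdre}, which writes this covariance as $w\cdot w'$ times an average of products of two values of $\psi'$.

\section{A packing lemma for arbitrary split points}
\label{packing}
A \emph{projection tree} is a random binary partition tree of $S$, built level by level. Depending only on the earlier levels, each node $v$ is declared to be of one of two kinds.
\begin{itemize}
\item A \emph{projection node} has a measurable function $\tau_v$, determined by the earlier levels, and draws a standard Gaussian $g_v$ independent of those levels. Points sent left have $g_v\cdot x\le\tau_v(g_v)$, and points sent right have $g_v\cdot x\ge\tau_v(g_v)$.
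\item A \emph{free node} is split in any way.
\end{itemize}
Let $\phi(v)$ be the number of free nodes strictly above $v$. \RPd\ has no free nodes. We allow them in order to cover \RPm.

\begin{thm}[\textbf{Main}]
\label{packing-thm}
Let $0<\eta\le1$ and $K=224(6/\eta)^5$. Fix a set $Z\subset\R^D$ of $k\ge1$ centers, a radius $r>0$ and a level $\ell$. Call a pair $x,y\in S$ \emph{$(Z,r)$-wide} if both points are within $r$ of $Z$ and $\|x-y\|\ge Kr$. Every projection tree has a random set $F$ of nodes of level at most $\ell$ such that:
\begin{enumerate}
\item $\E\sum_{v\in F}2^{-\phi(v)}\le c_1\eta^{-3}k2^{\eta\ell}$.
\item For each $(Z,r)$-wide pair, with probability at least $1-4^{-\ell}$, every node of level at most $\ell$ that contains both points belongs to $F$.
\end{enumerate}
\end{thm}

The idea is that a node containing a wide pair has a short description. A hyperplane is unlikely to pass near both points. So if we know their two centers, we can predict almost every turn that the pair takes together. Naming two centers would cost a factor $k^2$. To pay for only one, we show that one center predicts well unless it is among a few special ones, and that those can be named cheaply.

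Set
\[
p=\eta/6,\qquad M=3/p,\qquad \rho=27r/p^3,\qquad R=28r/p^3,
\]
so that $r+\rho\le R$ and $Kr=8R/p^2$. A center $z\in Z$ is \emph{hot} at a projection node $v$ if
\[
\Pr_g\big[\,|g\cdot z-\tau_v(g)|\le Mr\,\big]>p .
\]
Let $H_v$ be a maximal list of hot centers with pairwise distances greater than $\rho$, chosen greedily in a fixed order. It is determined by the levels above $v$, and every hot center is within $\rho$ of a member of $H_v$.

\begin{lem}
\label{hot}
$|H_v|\le2/p$.
\end{lem}
\begin{proof}
Otherwise take $h=\lceil2/p\rceil\le3/p$ members, and consider the $h$ events in the definition of hotness. Each has probability greater than $p$. If the events for $z$ and $z'$ both occur, then $|g\cdot(z-z')|\le2Mr$. By Fact~\ref{gauss} this has probability at most $2Mr/\rho=2p^2/9$. The union of the events therefore has probability greater than $hp-\frac{h^2}{2}\cdot\frac{2p^2}{9}\ge1$, a contradiction.
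\end{proof}

An \emph{anchor} is a pair $(a,\omega)$ with $a\in\R^D$ and $\omega>0$. At a projection node $v$ it \emph{forbids} the left child if $g_v\cdot a>\tau_v(g_v)+M\omega$, and the right child if $g_v\cdot a<\tau_v(g_v)-M\omega$. If a point $x$ goes to a child forbidden by $(a,\omega)$, then
\begin{equation}
\label{forbid}
|g_v\cdot(x-a)|>M\omega .
\end{equation}

A \emph{guide} is a triple $(z,t,j)$ with $z\in Z$, $t\in\{0,\dots,\ell-1,\infty\}$ and an integer $1\le j\le2/p$. It starts at the root with the anchor $(z,r)$ and descends along all branches, subject to two rules.
\begin{itemize}
\item At a projection node of level less than $t$, it stops if $z$ is hot there.
\item At a node $v$ of level $t$, it picks up a second anchor $(h,R)$, where $h$ is the $j$-th member of $H_v$. It carries both anchors for the split of $v$ and below. It stops at $v$ if $v$ is free, if there is no such member, or if $\|z-h\|<2MR/p$.
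\end{itemize}
Entering a child forbidden by an anchor that the guide carries is a \emph{mistake}. We define $F$ as the set of nodes of level at most $\ell$ that some guide reaches with at most $p^2\ell$ mistakes.

\begin{proof}[Proof (of Theorem~\ref{packing-thm})]
\emph{Part 1.} Fix a guide. Give a node $v$ that it reaches with $i$ mistakes the weight $p^i2^{-\phi(v)}$. The children of a free node have at most its weight in total.

Consider a projection node at which the guide does not stop. Given the earlier levels, the probability that neither child is forbidden is at most $p$. With one anchor, this holds because $z$ is not hot. With two anchors, the event implies $|g_v\cdot(z-h)|\le2MR$, which has probability at most $2MR/\|z-h\|\le p$. The total weight of the children is twice the weight of the node on this event, and at most $1+p$ times it otherwise. Hence the expected total weight of each level up to $\ell$ is at most $(1+2p)^\ell$.

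There are at most $2k(\ell+1)/p$ guides and $\ell+1$ levels, so
\[
\E\sum_{v\in F}2^{-\phi(v)}\le\frac{2k(\ell+1)^2}{p}\,p^{-p^2\ell}(1+2p)^\ell\le\frac{8k}{p^3}e^{4p\ell}.
\]
Here we used $\ell+1\le(2/p)e^{p\ell/2}$ and $p\ln(1/p)\le1$. Finally, $e^{4p}\le2^\eta$.

\emph{Part 2.} Fix a wide pair $x,y$, with centers $z_x,z_y\in Z$ within $r$ of them. Let $v_0,v_1,\dots$ be the nodes of level at most $\ell$ that contain both points. Let $t<\ell$ be the first level at which $z_x$ or $z_y$ is hot at $v_t$, and put $t=\infty$ if there is none.

If $t<\infty$, let $x'\in\{x,y\}$ be a point whose center is hot at $v_t$, and let $y'$ be the other point. Let $h$ be the first member of $H_{v_t}$ within $\rho$ of $z_{x'}$, and let $j$ be its position. By Lemma~\ref{hot}, $j\le2/p$. We have
\[
\|x'-h\|\le R,\qquad \|z_{y'}-h\|\ge Kr-r-R\ge6R/p^2=2MR/p .
\]
If $t=\infty$, put $y'=y$ and $j=1$. In both cases the guide $(z_{y'},t,j)$ reaches all the nodes $v_i$.

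Call a level $i<\ell$ \emph{unlucky} if $v_i$ exists, is a projection node, and at least one of the following holds:
\[
|g_{v_i}\cdot(x-z_x)|>Mr,\qquad |g_{v_i}\cdot(y-z_y)|>Mr,\qquad i\ge t\ \text{ and }\ |g_{v_i}\cdot(x'-h)|>MR .
\]
By \eqref{forbid}, our guide makes mistakes along this path only at unlucky levels. The levels above $i$ determine whether $i\ge t$, and if so they determine $x'$ and $h$. So, given those levels, level $i$ is unlucky with probability at most $1/\lambda$, where $\lambda=e^{M^2/2}/3$. The number $U$ of unlucky levels thus satisfies $\E\lambda^U\le2^\ell$. Since $p^2\ln\lambda=9/2-p^2\ln3\ge\ln8$,
\[
\Pr[U>p^2\ell]\le2^\ell\lambda^{-p^2\ell}\le4^{-\ell}.
\]
When $U\le p^2\ell$, all the nodes $v_i$ belong to $F$.
\end{proof}

The failure probability is small enough to cover all pairs at once.
\begin{cor}
\label{worst}
If $S$ is covered by $k$ balls of radius $r$, the expected number of nodes of \RPd\ with diameter at least $Kr$ is $O(\eta^{-3}kn^\eta)$.
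\end{cor}
\begin{proof}
Take $\ell=\lceil\log n\rceil$. Each such node contains a wide pair. Each of the fewer than $n^2$ pairs fails Part 2 with probability at most $n^{-2}$, and lies in at most $\ell+1=O(n^\eta/\eta)$ nodes.
\end{proof}

\section{A size reduction lemma for arbitrary data}
\label{size}
\begin{thm}[\textbf{Main}]
\label{oracle}
For every data set, every $0<\eta\le1$, every $k\ge1$ and every level $\ell$, \RPd\ satisfies
\[
\E Q_\ell\le c_2\eta^{-10}\left(\OPT_k+k\,2^{-(1-\eta)\ell}\Delta^2\right).
\]
\end{thm}
The tree does not depend on $k$ or $\eta$, so one may choose them to minimize the right side. The proof uses balance to turn the count in Theorem~\ref{packing-thm} into a probability.

\begin{lem}
\label{wide}
In a projection tree that satisfies \eqref{balance}, for all $Z$, $r$, $\ell$ and $b\ge0$,
\[
\Pr\big[(X,X'_\ell)\text{ is $(Z,r)$-wide and }\phi(C_\ell)\le b\big]\le4c_1\eta^{-3}2^b|Z|\,2^{-(1-\eta)\ell}.
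\]
\end{lem}
\begin{proof}
A cell of level $\ell$ that holds a wide pair has mass at most $2^{1-\ell}$. So the part of the event on which $C_\ell\in F$ has probability at most $2^{1-\ell}2^b\,\E\sum_{v\in F}2^{-\phi(v)}$. Given the tree, two points of a common cell $C$ are chosen as $(X,X'_\ell)$ with probability $1/(n^2\mu(C))\le2^{\ell+1}/n^2$. Summing over wide pairs, the part on which $C_\ell\notin F$ has probability at most $2^{\ell+1}4^{-\ell}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{oracle})]
Let $Z$ be an optimal set of centers and $u_x=\dist(x,Z)$. Call a pair \emph{far} if $\|x-y\|>2K\max(u_x,u_y)$. For $j\ge0$ put $\delta_j=2^{-j}\Delta$ and $r_j=\delta_j/2K$, and say that a pair is in \emph{band} $j$ if $\delta_j/2<\|x-y\|\le\delta_j$. A far pair in band $j$ is $(Z,r_j)$-wide. Multiplying Lemma~\ref{wide} by $\delta_j^2$ and summing over $j$ gives
\begin{equation}
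\label{far}
\E\Big[\|X-X'_\ell\|^2\,;\ (X,X'_\ell)\text{ far},\ \phi(C_\ell)\le b\Big]\le6c_1\eta^{-3}2^bk\,2^{-(1-\eta)\ell}\Delta^2 .
\end{equation}
A pair that is not far has $\|x-y\|^2\le4K^2(u_x^2+u_y^2)$. Since $X$ and $X'_\ell$ are both uniform, such pairs contribute at most $8K^2\OPT_k$ to $\E\|X-X'_\ell\|^2$. Now take $b=0$ and apply \eqref{pairs}.
\end{proof}

If the tree may be cut at different depths on different branches, the additive term costs very little.
\begin{cor}
\label{prune}
For $0<\eta\le1$, $k\ge1$ and $s\ge2$, \RPd\ has a pruning with $O_\eta(k^{1+\eta}s^\eta)$ leaves and error $O_\eta(\OPT_k+\Delta^2/s^2)$, both in expectation.
\end{cor}
\begin{proof}
Use the notation of the last proof with $\eta/5$ in place of $\eta$, and let $\ell=\lceil2\log(ks^2)\rceil$. Let $F_j$ be the set given by Theorem~\ref{packing-thm} for the radius $r_j$, and let $F$ be the union of the $F_j$ with $j\le\log s$. Then $\E|F|=O_\eta(k^{1+\eta}s^\eta)$. Starting at the root, split a node exactly when it is in $F$ and has level less than $\ell$. This leaves at most $|F|+1$ cells.

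Every nonempty leaf has mass at least $2^{-\ell-1}$, and a leaf in $F_j$ has level $\ell$. So the proof of Lemma~\ref{wide} applies to a random pair from a common leaf. Far pairs in the bands $j\le\log s$ then contribute $O_\eta(k2^{-\ell/2}\Delta^2)=O_\eta(\Delta^2/s^2)$, as in \eqref{far}. The other bands contribute at most $\Delta^2/s^2$, and pairs that are not far contribute $O_\eta(\OPT_k)$.
\end{proof}

\subsection{Data of low intrinsic dimension}
Using different centers in different bands gives the right exponent for low dimensional data.
\begin{cor}
\label{dimension}
Let $d\ge3$. Suppose $T\subset\R^D$ can be covered by $A(\Delta/r)^d$ balls of radius $r$ for every $0<r\le\Delta$, and let $\sigma^2=\E\,\dist(X,T)^2$. Then, with a constant that depends only on $\eta$,
\[
\E Q_\ell=O_\eta\Big(\sigma^2+\Delta^2\big(A\,2^{-(1-\eta)\ell}\big)^{2/d}\Big).
\]
\end{cor}
\begin{proof}
Let $Z_j$ be the centers of such a cover with radius $r_j/2$, so $|Z_j|\le A(4K2^j)^d$. A pair in band $j$ is either $(Z_j,r_j)$-wide or has a point $x$ with $\delta_j<4K\dist(x,T)$. Summing $\delta_j^2$ over these $j$ shows that pairs of the second kind contribute $O(K^2\sigma^2)$ to \eqref{pairs}. By Lemma~\ref{wide}, the first kind has probability at most $\min\{1,(\theta2^j)^d\}$, where $\theta=4K(4c_1\eta^{-3}A2^{-(1-\eta)\ell})^{1/d}$. As $d\ge3$, splitting the sum at $2^j=1/\theta$ gives $\sum_j\delta_j^2\min\{1,(\theta2^j)^d\}\le4\theta^2\Delta^2$.
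\end{proof}

If $S$ has doubling dimension $d\ge3$, we may take $T=S$ and $A=2^d$. The error with $N=2^\ell$ cells is then $O_\eta(\Delta^2N^{-2(1-\eta)/d})$. No quantizer beats the exponent $2/d$ on the uniform distribution in a $d$-dimensional cube \cite{graf}.

This carries over to regression. Suppose we observe an $L$-Lipschitz function at the points of $S$, with independent centered noise of unit variance, and average the observations in each cell. By the pair formula for the variance, the expected mean squared error on $S$ is at most $L^2\E Q_\ell+2^\ell/n$. Taking $2^\ell\approx n^{d/(d+2)}$ gives the rate $n^{-2(1-\eta)/(2+d)}$, arbitrarily close to the minimax exponent. The bound of \cite{reg}, which treats random design and also selects the level from the data, has $O(d\log d)$ in place of $d$.

\subsection{The \RPm\ structure}
\RPm\ has a parameter $c_0$, which we take to be greater than $4$. It splits a cell as \RPd\ does if $\diam(C)^2\le2c_0\Var(C)$. Otherwise it sends the $\lceil|C|/2\rceil$ points nearest to the mean of $C$ to the left child. For this tree even the diameters can be controlled.

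\begin{thm}
\label{mean}
For $0<\eta<1$ there is a constant $c=c(\eta,c_0)$ such that for every data set, $k\ge1$, $s\ge2$ and $\ell\ge\frac{\log k}{1-\eta}+c\log s$, \RPm\ satisfies $\E\,\diam(C_\ell)^2\le c\,(\OPT_k+\Delta^2/s^2)$.
\end{thm}
\begin{proof}
Treat splits by distance as free nodes. The tree satisfies \eqref{balance}. Put $\Delta_t=\diam(C_t)$ and $q=\frac12+\frac2{c_0}<1$. As in \cite{vq}, a split by distance multiplies the expected squared diameter by at most $q$. Indeed, the left child has at least half the points, and by Markov's inequality it lies within $\sqrt{2\Var(C)}$ of the mean of $C$. Its squared diameter is therefore at most $4\,\diam(C)^2/c_0$.

Hence $q^{-\phi(C_t)}\Delta_t^2$ is a supermartingale, and $\E[\Delta_t^2;\phi(C_t)>b]\le q^b\Delta^2$. Choose the least integer $b$ with $q^b\le s^{-2}$, and let $t_0=\lceil(\log k+b+2\log s)/(1-\eta)\rceil$. The proof of Theorem~\ref{oracle}, with this $b$ in \eqref{far}, gives $\E Q_{t_0}=O_\eta(\OPT_k+\Delta^2/s^2)$.

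At a projection node, $\Delta_{t+1}^2\le2c_0\Var(C_t)$. So $\E\Delta_{t+1}^2\le q\,\E\Delta_t^2+2c_0\E Q_t$ for all $t$. Iterating from $t_0$ gives $\E\Delta_{t_0+b}^2\le q^b\Delta^2+\frac{2c_0}{1-q}\E Q_{t_0}$, and diameters only decrease further down.
\end{proof}

\section{Approaching the optimal error}
\label{eps}
In high dimensions the noise may account for most of the variance, and then a constant factor guarantee says little. We now remove the constant.

\begin{thm}[\textbf{Main}]
\label{sharp}
For every data set, every $0<\epsilon\le1$, $k\ge1$ and $s\ge2$, and every level $\ell\ge c_3(\epsilon^{-1}\log k+\epsilon^{-5}\log s)$, \RPd\ satisfies
\[
\E Q_\ell\le(1+\epsilon)\OPT_k+\Delta^2/s^2 .
\]
\end{thm}

The plan is as follows. A cluster cannot be split unevenly too often, since it would become more concentrated than the balance of the tree permits. So at most levels the median of a cell is nearly a median of each cluster in it. We would like to conclude that these clusters have nearly the same mean, but means and medians can differ. We close this gap by refining each cluster with noisy observations, after which its projections are nearly symmetric.

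\subsection{Locating a cluster inside a cell}
Fix a nonempty cell $C$ and a radius $r>0$, and write $\tau=\tau_C$. Let $\rho_C(w)$ be the average of $\|w-y\|$ over $y\in C$, and define
\[
\ctr(C)=\E_g[\tau(g)\,g],\qquad e(w)=\E_g\min\big\{1,(g\cdot w-\tau(g))^2/r^2\big\}.
\]

\begin{lem}
\label{center}
For all $w\in\R^D$, $\ \|w-\ctr(C)\|^2\lesssim(r+\rho_C(w))^2\,e(w)$.
\end{lem}
\begin{proof}
Let $d(g)=|g\cdot w-\tau(g)|$, and let $G(g)$ be twice the average of $|g\cdot(w-y)|$ over $y\in C$. At least half of $C$ projects to each closed side of $\tau(g)$, so $d\le G$. It follows that $d\le(r+G)\min\{1,d/r\}$. Since $w-\ctr(C)=\E_g[(g\cdot w-\tau(g))g]$, H\"older's inequality gives, for every unit vector $\theta$,
\[
\theta\cdot(w-\ctr(C))\le\E_g\big[|g\cdot\theta|\,d(g)\big]\le\|g\cdot\theta\|_{L^4}\,\|r+G\|_{L^4}\sqrt{e(w)} .
\]
Here $\|g\cdot\theta\|_{L^4}=3^{1/4}$, and $\|G\|_{L^4}\le2\cdot3^{1/4}\rho_C(w)$ by Minkowski's inequality.
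\end{proof}

For a distribution $P$ on the points of $C$, let $\pi_P(g)$ be the $P$-probability of being sent left. The next lemma is a form of the principle that a distribution with no dominant direction has nearly symmetric projections \cite{diaconis,hsu}. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lem}
\label{symmetric}
If $P$ lies in a ball of radius $r$ and has mean $m$ and covariance $\Sigma$, then
\[
e(m)\lesssim\E_g\big(\pi_P(g)-\tfrac12\big)^2+\big(\|\Sigma\|_F/r^2\big)^{1/2}.
\]
\end{lem}
\begin{proof}
Scale so that $r=1$. Let $W,W'$ be independent draws from $P$, each shifted by $-m$, so that $\|W\|\le2$. Fix $0<a\le1$. Let $\psi$ equal $1$ on $(-\infty,0]$, equal $0$ on $[a,\infty)$, and be linear in between. Put $\Psi(g)=\E_W\psi(g\cdot W)$.

For $0<\|w\|\le2$ and a standard normal $\xi$, we have $\E_g\psi(g\cdot w)\ge\frac12+\frac12\Pr[0\le\xi\le a/4]\ge\frac12+\frac a{24}$. The final bound also holds for $w=0$. So $\E\Psi\ge\frac12+\frac a{24}$. By Fact~\ref{gauss},
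\[
\Var\,\Psi\le\E|W\cdot W'|/a^2\le\big(\E(W\cdot W')^2\big)^{1/2}/a^2=\|\Sigma\|_F/a^2 .
\]
By Chebyshev's inequality, $\Psi<\frac12+\frac a{48}$ has probability at most $48^2\|\Sigma\|_F/a^4$.

If $\tau(g)-g\cdot m\ge a$, then $\pi_P(g)\ge\Psi(g)$. If $g\cdot m-\tau(g)\ge a$, then $1-\pi_P(g)\ge\Psi(-g)$. Writing $B=2\cdot48^2\|\Sigma\|_F$, we get
\[
\Pr_g\big[|g\cdot m-\tau(g)|\ge a\big]\le\Pr_g\big[48\,|\pi_P(g)-\tfrac12|\ge a\big]+\min\{1,B/a^4\}.
\]
Multiply by $2a$ and integrate over $(0,1]$. The result is $e(m)\le48^2\E_g(\pi_P-\frac12)^2+2\sqrt B$.
\end{proof}

To make $\|\Sigma\|_F$ small we condition on observations through a Gaussian channel. This idea is due to Eldan \cite{eldan}, and we use a discrete version of the formulation by El Alaoui and Montanari \cite{alaoui}. Let $P$ lie in the ball of radius $r$ about $z$, and fix an integer $J\ge1$. Draw $W\sim P$, and let $Y_i=W+rN_i$ for $i\le J$, where the $N_i$ are independent standard Gaussian vectors. Define, in nats,
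\[
V(P)=I(W;Y_1,\dots,Y_J).
\]
Comparing with the law of the observations when $W=z$ gives $0\le V(P)\le J\,\E\|W-z\|^2/2r^2\le J/2$. Let $P_{\rm left}$ and $P_{\rm right}$ be $P$ conditioned on the two children of $C$, and put
\[
\alpha=\E_g\big(\pi_P-\tfrac12\big)^2,\qquad \beta=\E_g\big[V(P)-\pi_PV(P_{\rm left})-(1-\pi_P)V(P_{\rm right})\big].
\]
For fixed $g$, let $\chi$ be the side to which $W$ is sent. By the chain rule, the quantity in the last bracket is $I(\chi;Y_1,\dots,Y_J)$. Hence $0\le\beta\le\ln2$ and $\alpha+\beta\le1$.

\begin{lem}
\label{one-cell}
The mean $m$ of $P$ satisfies $\|m-\ctr(C)\|^2\lesssim(r+\rho_C(z))^2\,(\alpha+\beta+J^{-1/4})$.
\end{lem}
\begin{proof}
Scale so that $r=1$. Let $P_j$ be the law of $W$ given $Y_1,\dots,Y_j$, with mean $m_j$ and covariance $\Sigma_j$. Since $P_j$ lies in a unit ball, $\tr\Sigma_j\le1$. Given these observations, the estimate $m_j+\frac12\Sigma_j(Y_{j+1}-m_j)$ of $W$ has mean squared error
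\[
\tr\Sigma_j-\tr\Sigma_j^2+\tfrac14\tr\Sigma_j^3+\tfrac14\tr\Sigma_j^2\le\tr\Sigma_j-\tfrac12\|\Sigma_j\|_F^2 .
\]
The conditional mean does at least as well, so $\E\,\tr\Sigma_{j+1}\le\E\,\tr\Sigma_j-\frac12\E\|\Sigma_j\|_F^2$. Summing over $0\le j<J$, we find a $j$ with $\E\|\Sigma_j\|_F^2\le2/J$. For this $j$, $\E\|\Sigma_j\|_F^{1/2}\le(2/J)^{1/4}$.

For fixed $g$, the average of $\pi_{P_j}$ over the observations is $\pi_P$. By Pinsker's inequality,
\[
\E\big(\pi_{P_j}-\tfrac12\big)^2=\big(\pi_P-\tfrac12\big)^2+\E(\pi_{P_j}-\pi_P)^2\le\big(\pi_P-\tfrac12\big)^2+\tfrac12I(\chi;Y_1,\dots,Y_J).
\]
Applying Lemma~\ref{symmetric} to $P_j$ now gives $\E\,e(m_j)\lesssim\alpha+\beta+J^{-1/4}$. Finally, $\|m-\ctr(C)\|^2\le\E\|m_j-\ctr(C)\|^2$ by convexity, and $\rho_C(m_j)\le1+\rho_C(z)$. Lemma~\ref{center} completes the proof.
\end{proof}

\subsection{Following a cluster down the tree}
We may assume $2^\ell\le n$, since otherwise $Q_\ell=0$. Take optimal centers $Z$ in the convex hull of $S$. Let $z_x$ be a center nearest to $x$, and $u_x=\|x-z_x\|\le\Delta$. Let $r_x$ be the least number of the form $2^j\Delta/s$, with integer $j\ge0$, that is at least $u_x$. Then
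\begin{equation}
\label{radii}
r_x\le2\Delta,\qquad \E r_X^2\le4\,\OPT_k+\Delta^2/s^2 .
\end{equation}
Divide $S$ into \emph{groups} according to the pair $(z_x,r_x)$. There are $k'\le k(\log s+2)\le2ks$ groups. Let $\Gamma$ be the group of $X$, and let $P^t$ be the uniform distribution on $\Gamma\cap C_t$. Let $V_t,\alpha_t,\beta_t$ be the quantities defined above for $P^t$, the cell $C_t$, the center $z_X$ and the radius $r_X$.

\begin{lem}
\label{budget}
Let $\Lambda=\ln(2k')+4(J+1)\ln s$. Then $\Pr\big[\sum_{t<\ell}(\alpha_t+\beta_t)>\Lambda\big]\le3/s^2$.
\end{lem}
\begin{proof}
Let $\mathcal F_t$ record $\Gamma$, the splits above level $t$, and the node $C_t$. Given $\mathcal F_t$, the point $X$ has law $P^t$ and is independent of the next direction. The quantities $V_t,\alpha_t,\beta_t$ are determined by $\mathcal F_t$.

Put $L_t=2^t\mu(\Gamma\cap C_t)/\mu(\Gamma)$. Then $L_0=1$, and $L_\ell\le2/\mu(\Gamma)$ by \eqref{balance}. Given $\mathcal F_t$ and the next direction, write $\pi=\pi_{P^t}(g)$. The ratio $L_{t+1}/L_t$ is $2\pi$ with probability $\pi$, and $2(1-\pi)$ otherwise. We use the Hellinger bound $(\sqrt\pi+\sqrt{1-\pi})/\sqrt2\le1-\frac12(\pi-\frac12)^2$. It gives
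\[
\E\big[L_{t+1}^{-1/2}\mid\mathcal F_t\big]\le L_t^{-1/2}e^{-\alpha_t/2}.
\]
So $L_t^{-1/2}\exp(\frac12\sum_{i<t}\alpha_i)$ is a supermartingale. Conditioning on $\Gamma$ and then summing over groups,
\[
\E\exp\Big(\tfrac12\sum_{t<\ell}\alpha_t\Big)\le\sum_\Gamma\sqrt{2\mu(\Gamma)}\le\sqrt{2k'} .
\]
By Markov's inequality, $\sum_t\alpha_t>\ln(2k')+4\ln s$ has probability at most $s^{-2}$.

Next, $\E[J+V_{t+1}\mid\mathcal F_t]=J+V_t-\beta_t\le(J+V_t)e^{-\beta_t/2J}$, because $J+V_t\le2J$. The same argument gives $\E\exp(\sum_{t<\ell}\beta_t/2J)\le2$. So $\sum_t\beta_t>4J\ln s$ has probability at most $2s^{-2}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{sharp})]
Let $m^t$ be the mean of $P^t$. It is at least as good a codeword for $\Gamma\cap C_t$ as $z_X$ is. So for $t<\ell$,
\begin{equation}
\label{decompose}
\E Q_\ell\le\E Q_t\le\E\|X-\ctr(C_t)\|^2\le\OPT_k+\E\|m^t-\ctr(C_t)\|^2 .
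\end{equation}

To apply Lemma~\ref{one-cell} we must bound $\rho_{C_t}(z_X)$. Define far pairs as in Section~\ref{size} with $\eta=\frac12$, so that $K$ is an absolute constant. Let $f_t$ be the expectation of $\|X-X'_t\|\,\mathbf 1[(X,X'_t)\text{ far}]$ given $X$ and the tree. By \eqref{far} and Jensen's inequality, $\E f_t^2\lesssim k2^{-t/2}\Delta^2$. Let $\bar r_t$ be the average of $r_y$ over $y\in C_t$. A pair that is not far has $\|x-y\|\le2K(r_x+r_y)$. Therefore
\[
r_X+\rho_{C_t}(z_X)\le2r_X+2K(r_X+\bar r_t)+f_t\lesssim w+f_t,\qquad\text{where }w=r_X+\max_{t\le\ell}\bar r_t .
\]
Given the tree, $(\bar r_t)$ is a martingale of conditional expectations of $r_X$. Doob's inequality gives $\E w^2\le9\,\E r_X^2$, and also $w\le4\Delta$. By Lemma~\ref{one-cell},
\[
\E\|m^t-\ctr(C_t)\|^2\lesssim\E\big[w^2(\alpha_t+\beta_t+J^{-1/4})\big]+k2^{-t/2}\Delta^2 .
\]

Average this over $\lfloor\ell/2\rfloor\le t<\ell$. The average of $\alpha_t+\beta_t$ is at most $2\Lambda/\ell$ outside the event of Lemma~\ref{budget}, and at most $1$ on it. With \eqref{radii} and \eqref{decompose} we obtain
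\[
\E Q_\ell-\OPT_k\lesssim\Big(\OPT_k+\frac{\Delta^2}{s^2}\Big)\Big(\frac\Lambda\ell+J^{-1/4}\Big)+\frac{\Delta^2}{s^2}+k2^{-\ell/4}\Delta^2 .
\]
Take $J=\lceil\epsilon^{-4}\rceil$, so that $\Lambda\lesssim\log k+\epsilon^{-4}\log s$. If $\ell\ge\Lambda/\epsilon$ and $\ell\ge4\log(ks^2)$, the right side is $O(\epsilon\,\OPT_k+\Delta^2/s^2)$. Rescaling $\epsilon$ and $s$ by absolute constants proves the theorem.
\end{proof}

\section{Lower bounds}
\label{lower}
\begin{thm}
\label{lower-thm}
The following hold for \RPd.
\begin{enumerate}
\item For $2\le k\le2^\ell$ there is a data set with $\OPT_k=0$ and $Q_\ell\ge k2^{-\ell}\Delta^2/16$.
\item For $0<\epsilon\le\frac12$ and $k\ge16$ there is a data set with $\OPT_k\le1$ and $\Delta^2\le6$ on which $\E Q_\ell\ge1+\frac32\epsilon$ for all $\ell\le(\log k)/(16\epsilon)$.
\item Any factor that replaces $c_2\eta^{-10}$ in Theorem~\ref{oracle} must be $\Omega(1/\eta)$ as $\eta\to0$.
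\end{enumerate}
\end{thm}
\begin{proof}
For Part 1, take $n=2^{\ell+1}$ and a regular simplex with $k$ vertices. Put one point on each of $k-1$ vertices and all other points on the last. The cells of level $\ell$ are pairs. At least $(k-1)/2$ of them have diameter $\Delta$, and each of these contributes $2^{-\ell}\Delta^2/4$.

For the other parts, take $k$ equal clusters. A point $x$ of cluster $i$ is $\gamma e_i+e'_x$, where all the vectors $e_i$ and $e'_x$ are orthonormal. Then $\OPT_k\le1$ and $\Delta^2=2+2\gamma^2$. We let $n\to\infty$ with $k,\gamma,\ell$ fixed. A cell in which the clusters have proportions $q_i$ has variance $1+\gamma^2(1-\sum_iq_i^2)-1/|C|$. Suppose each split reveals, in expectation, at most $\kappa+o(1)$ bits about the cluster of $X$. Since $\sum_iq_i^2\le\max_iq_i$, Fano's inequality gives
\begin{equation}
\label{fano}
\E Q_\ell\ge1+\gamma^2\Big(1-\frac{\kappa\ell+1}{\log k}\Big)-o(1).
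\end{equation}

The projections in a cell are $\gamma g_i+\xi_x$, where the $g_i$ and $\xi_x$ are independent standard normals. Fix the $g_i$. Let $I$ have law $(q_i)$, let $\xi$ be an independent standard normal, and let $\tau$ be the median of $\gamma g_I+\xi$. Apply the Glivenko--Cantelli theorem to each cluster with at least $\sqrt n$ points in the cell; the others have total proportion $o(1)$. It shows that the joint law of cluster and side is, with probability $1-o(1)$, within $o(1)$ of the law of $(I,\mathbf 1[\gamma g_I+\xi\le\tau])$. Mutual information is uniformly continuous on a fixed finite alphabet, so it suffices to bound it for this limiting law.

First, even $\gamma g_I+\xi$ reveals at most $\frac12\gamma^2\sum_iq_ig_i^2$ nats about $I$. So we may take $\kappa=\gamma^2$. With $\gamma^2=4\epsilon$, the bound \eqref{fano} is at least $1+2\epsilon-o(1)$ in the range of Part 2.

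Second, let $\gamma\ge1$. We claim that $\Pr[|\tau-\gamma g_i|\le1]\gtrsim1/\gamma$ for each $i$. This is clear if $q_i=1$. Otherwise let $\tau_i$ be the median of the mixture with cluster $i$ removed. It is independent of $g_i$, and $\E|\tau_i|\le2\sqrt{\gamma^2+1}\le3\gamma$. So $|\tau_i|\le6\gamma$ with probability at least $\frac12$, and in that case $|\gamma g_i-\tau_i|\le1$ with probability $\Omega(1/\gamma)$. The claim follows because $\tau$ lies between $\tau_i$ and $\gamma g_i$.

When $|\tau-\gamma g_i|\le1$, the side taken by a point of cluster $i$ has entropy $\Omega(1)$. So we may take $\kappa=1-c_4/\gamma$ for some $c_4>0$. For small $\eta$, choose $\gamma=c_4/(6\eta)$ and $\ell=\lfloor(1+3\eta)\log k\rfloor$, and let $k$ be large. Then $k2^{-(1-\eta)\ell}\Delta^2\le1$, while \eqref{fano} is at least $2\eta\gamma^2=\Omega(1/\eta)$. This proves Part 3.
\end{proof}

\section{Conclusion}
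We have shown that splitting at the median of a random projection competes with the optimal $k$-means quantizer, on every data set and for every $k$. A constant factor is reached in nearly the least possible number of levels, and a factor $1+\epsilon$ with the optimal dependence $\epsilon^{-1}\log k$. Adaptation to intrinsic dimension in mean square is a special case.

The constants in our proofs are far too large to predict performance in practice. Our size reduction guarantees are also averages over the data. This is forced for a perfectly balanced tree, since the example in Part 1 of Theorem~\ref{lower-thm} keeps a cell of full diameter until the last split. In particular, we do not settle the question of Dhesi and Kar \cite{revisited} in its worst-case form. They ask for a tree of small depth in which all cells shrink and the packing bound is independent of $n$, whereas Corollary~\ref{worst} has a factor $n^\eta$.

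Our results leave three further questions.
\begin{enumerate}
\item \textbf{The tradeoff.} What is the true order of the factor in Theorem~\ref{oracle}, between $\eta^{-1}$ and $\eta^{-10}$?
\item \textbf{The additive term.} Do $O(\epsilon^{-1}\log ks)$ levels suffice in Theorem~\ref{sharp}?
\item \textbf{Other directions.} Do trees that split along principal components or $2$-means directions satisfy an inequality like Theorem~\ref{oracle}?
\end{enumerate}

\end{document}
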